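\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dm}[2]{\langle #1\rangle_{#2}\,}
\newcommand{\dn}{{\downarrow}}
\newcommand{\W}{\mathbf{W}_{\mathsf{BI}}}
\newcommand{\RCBI}{\mathsf{RC_{BI}}}
\newcommand{\Acc}{\mathsf{Acc}}

\title{A Short Proof of the Well-Ordering Theorem\\ for the Reflection Calculus for Bar Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pakhomov and Lazar proved that the $\nabla$-free closed formulas of their reflection calculus $\RCBI$ are pre-well-ordered by $\Pi^1_1$-reflection strength. We give a short proof of this theorem directly from the axioms. Linearity is obtained by induction on the length of formulas, after the modalities for $\omega$-model reflection have been expressed by ordinary diamonds and one constant. Well-foundedness is obtained by interpreting the calculus over the accessible part of its own ordering. The proof needs no Kripke completeness theorem, finite models, approximating sequences or arithmetical interpretation.
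\end{abstract}

\section{Introduction}

Finite combinations of reflection principles can serve as ordinal notations. Beklemishev's analysis of Peano Arithmetic \cite{Bek04} rests on this observation, and its modal content is isolated in the strictly positive reflection calculus $\mathsf{RC}$ \cite{Das12,Bek12}. The closed formulas of $\mathsf{RC}$, compared by provable consistency, form a pre-well-order of type $\varepsilon_0$.

Pakhomov and Lazar \cite{PL} recently carried this approach over to the theory of Bar Induction. Their calculus $\RCBI$ has the formulas
\[ A := \top \mid p \mid A\wedge A \mid \dm{1}{n}A \ \ (n\geq1) \mid \dm{2}{n}A\ \ (n\geq2) \mid \dn A \mid \nabla A. \]
Formulas denote extensions of $\mathsf{ACA}_0$. The modalities $\dm{1}{n}$ and $\dm{2}{n}$ stand for syntactic and $\omega$-model $\Pi^1_n$-reflection. The theory $\dn A$ collects the sentences that $A$ proves to hold in every $\omega$-model of $\mathsf{ACA}_0$, and $\nabla A$ collects the $\Pi^1_1$ consequences of $A$. These readings only motivate the axioms, and we will not use them.

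Let $\W$ be the set of formulas containing neither variables nor $\nabla$. Put
\[ A<^1_1B \iff B\vdash\dm{1}{1}A, \qquad\qquad A\equiv^1_1B\iff \nabla A\dashv\vdash\nabla B, \]
and let $\leq^1_1$ be the union of these two relations. The main theorem of \cite{PL}, on which its ordinal analysis is built, is the following.

\begin{theorem}[Pakhomov and Lazar]\label{thm main}
The pre-order $\leq^1_1$ on $\W$ is linear and well-founded. Consequently $<^1_1$ induces a well-ordering of $\W/{\equiv^1_1}$.
\end{theorem}

We give a new, self-contained proof. It has three steps.
\begin{enumerate}
\item In the presence of a conjunction $\Gamma$ of formulas $\dm{1}{1}C$, the formula $\dm{2}{n}A$ behaves like an ordinary diamond applied to $\Omega\wedge A$, for a single constant $\Omega$. The usual comparison argument for $\mathsf{RC}$ then compares formulas relative to $\Gamma$ (Section \ref{sec relative}).
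\item Two formulas that are shortest in their $\equiv^1_1$-classes and form a minimal counterexample to linearity both prove the relevant $\Gamma$. So they are comparable after all (Section \ref{sec linearity}).
\item The calculus is sound for an interpretation in which $\dm{1}{1}A$ says that $A$ is accessible for $<^1_1$. All closed formulas turn out to be true, and hence accessible (Section \ref{sec wf}).
\end{enumerate}
Steps 1 and 2 are finitary, and step 3 is independent of them.

\subsection{On the relation to earlier work}

The only previous proof of Theorem \ref{thm main} known to us is the one in \cite{PL}. It passes to a calculus with an extra modality $\dm{1}{\omega}$, proves a Kripke completeness theorem, builds a finite model $M_A$ for each closed formula, and analyzes the paths in these models to show that a limit formula is the supremum of its approximations. Well-foundedness is deduced there from arithmetical soundness and from the theorem of Pakhomov and Walsh \cite{PW} that $\Pi^1_1$-reflection strength is well-founded on $\Pi^1_1$-sound theories. We use none of these results.

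Several of our ingredients have precedents. Lemma \ref{lem trichotomy} is the familiar comparison of worms by heads and bodies, adapted to terms with constants. The ordering of worms goes back to Ignatiev \cite{Ign} and Beklemishev \cite{Bek04}; see \cite{BFJ} and especially \cite[Section 3.2]{FD} for the argument. The constant $\Omega$ plays the part of the uncountable ordinal in a system of collapsing functions; Fern\'andez-Duque \cite{FD} uses an uncountable modality for a related purpose. Taking the accessible part of an ordering as a parameter is a standard device in well-foundedness proofs (see Buchholz \cite{Buc}), and the recursion in Lemma \ref{lem world} is analogous to the iteration of Gentzen's jump \cite{Gen}. From \cite{PL} we borrow the elementary observations of Section \ref{sec calculus}. Moreover, our marks in Section \ref{sec relative} resemble the $R^2$ points of that paper, and our treatment of Axiom 15 in Lemma \ref{lem soundness} resembles its treatment in the canonical model there.

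\section{The modal framework}\label{sec calculus}

We first recall the calculus and collect a few immediate consequences of its axioms. We then check that the extra modality used in \cite{PL} does not affect the statement of the theorem.

\subsection{The calculus $\RCBI$}

We abbreviate $\dm{1}{1}$ by $\Diamond$. A formula $\dm{i}{n}A$ is called a \emph{diamond} of \emph{rank} $n$. Every formula is a conjunction of formulas that are not conjunctions, its \emph{top conjuncts}. The empty conjunction is $\top$, and we freely rearrange conjunctions.

\begin{definition}[\cite{PL}]
The calculus $\RCBI$ derives sequents $A\vdash B$. It has the axioms $A\vdash A$ and $A\vdash\top$, and the following rules:
\begin{itemize}[noitemsep]
\item from $A\vdash C$ infer $A\wedge B\vdash C$ and $B\wedge A\vdash C$;
\item from $A\vdash B$ and $A\vdash C$ infer $A\vdash B\wedge C$;
\item (Cut) from $A\vdash B$ and $B\vdash C$ infer $A\vdash C$;
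\item (Mod) from $A\vdash B$ infer ${\circ}A\vdash{\circ}B$, where $\circ$ is $\dm{i}{n}$, $\dn$ or $\nabla$.
\end{itemize}
Its remaining axioms are all the well-formed instances of the following schemes, in which $m<n$:
\[
\begin{array}{rl@{\qquad}rl}
1.& \dm{i}{n}A\vdash\dm{i}{m}A & 9.& \Diamond\nabla A\vdash\Diamond A\\[2pt]
2.& \dm{2}{n}A\vdash\dm{1}{n}A & 10.& \dn\nabla A\vdash\dn A\\[2pt]
3.& A\vdash\nabla A & 11.& \dm{2}{n}A\wedge\Diamond B\vdash\dm{2}{n}(A\wedge\dn B)\\[2pt]
4.& \Diamond A\vdash\nabla A & 12.& \dm{i}{n}A\wedge\dm{j}{m}B\vdash\dm{i}{n}(A\wedge\dm{j}{m}B)\\[2pt]
5.& \dn A\vdash\nabla A & 13.& \dn\top\vdash\dm{1}{n}\top\\[2pt]
6.& \dm{i}{n}\dm{j}{n}A\vdash\dm{j}{n}A & 14.& \dn\Diamond A\vdash\dm{1}{n}\dn A\\[2pt]
7.& \nabla\nabla A\vdash\nabla A & 15.& A\wedge\dm{2}{2}B\vdash\nabla(\dn A\wedge B).\\[2pt]
8.& \nabla\Diamond A\vdash\Diamond A
\end{array}
\]
\end{definition}

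Substituting $\top$ for the variables preserves derivations. Hence we may assume, as we do from now on, that all formulas are closed. For formulas $A,B$, possibly containing $\nabla$, we write
\[ A\prec B\iff B\vdash\Diamond A,\qquad A\preceq B\iff B\vdash\nabla A,\qquad A\sim B\iff A\preceq B\preceq A. \]
Thus $\prec$ is $<^1_1$. By Axioms 3 and 7 and Mod, $B\vdash\nabla A$ is equivalent to $\nabla B\vdash\nabla A$, so $\sim$ is $\equiv^1_1$.

\begin{lemma}\label{lem basic}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item The relation $\preceq$ is a pre-order. If $B\vdash A$ or $A\prec B$, then $A\preceq B$.
\item If $A\prec B\preceq C$ or $A\preceq B\prec C$, then $A\prec C$.
\item $A\prec\dm{i}{n}A$, $A\preceq\dn A$ and $A\preceq\nabla A$.
\item If $A\preceq B$, then $\dn B\vdash\dn A$. If $A\prec B$, then $\dn B\vdash\dm{1}{n}\dn A$ for all $n$. In any case $\dn B\vdash\dm{1}{n}\top$ for all $n$.
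\item If $\Gamma$ is a conjunction of diamonds of rank $1$ and $n\geq2$, then
\[ \Gamma\wedge\dm{i}{n}A\vdash\dm{i}{n}(\Gamma\wedge A)\qquad\text{and}\qquad \Gamma\wedge\dm{2}{n}A\vdash\dm{2}{n}(\dn\Gamma\wedge A). \]
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows from Axioms 3, 4 and 7. For (ii) we have $C\vdash\nabla B\vdash\nabla\Diamond A\vdash\Diamond A$ in the first case, and $C\vdash\Diamond B\vdash\Diamond\nabla A\vdash\Diamond A$ in the second. Item (iii) follows from Axioms 1, 2 and 5. The three claims of (iv) follow by Mod from Axioms 10, 14 and 13 respectively. The first sequent in (v) is obtained by iterating Axiom 12. It gives $\Gamma\wedge\dm{2}{n}A\vdash\Diamond\Gamma$, so the second follows by Axiom 11.
\end{proof}

We will use (i)--(iii) without mention.

\subsection{The extended calculus}

In \cite{PL} the ordering is also presented in terms of an extended calculus. This has an additional modality $\dm{1}{\omega}$, which may occur in Mod and in Axioms 1, 6 and 12. Axiom 12 is also allowed for $m=n=\omega$, and Axioms 13 and 14 are taken with $n=\omega$. The two presentations agree by the following fact from \cite{PL}, whose proof we include for completeness. It is not used elsewhere.

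\begin{proposition}\label{prop conservative}
The two calculi derive the same sequents without $\dm{1}{\omega}$.
\end{proposition}
\begin{proof}
The finite instances of Axioms 13 and 14 follow from the new ones by Axiom 1. Conversely, let $A^k$ be $A$ with every $\dm{1}{\omega}$ replaced by $\dm{1}{k}$. In $\RCBI$ we have $A^l\vdash A^k$ for $l\geq k$. It suffices to show that if $A\vdash B$ is derivable in the extension, then for every $k$ and all sufficiently large $l$ the sequent $A^l\vdash B^k$ is derivable in $\RCBI$. We use induction on the derivation.

If $A\vdash B$ is an axiom, then so is $A^k\vdash B^k$, except possibly for Axioms 1 and 12 with $n=\omega$. For Axiom 1 take $l\geq k,m$. For Axiom 12, with $D$ the second diamond, take $l\geq k$ above the rank of $D^k$. Then
\[ \dm{1}{l}C^l\wedge D^l\vdash\dm{1}{l}C^k\wedge D^k\vdash\dm{1}{l}(C^k\wedge D^k)\vdash\dm{1}{k}(C^k\wedge D^k). \]
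For Cut, apply the induction hypothesis to the right premise and then to the left one. The other rules are immediate, with Axiom 1 in the case of Mod for $\dm{1}{\omega}$.
\end{proof}

\section{Comparison relative to a context}\label{sec relative}

In this section we compare two formulas, given that certain of their subformulas have already been compared. We prove an algebraic trichotomy, and then apply it to a semilattice of marked formulas.

\subsection{Reflection semilattices}

\begin{definition}
A \emph{reflection semilattice} is a meet-semilattice $(L,\leq,\wedge,\top)$ with monotone operators $f_n$, for $n\geq2$, such that
\[ f_{n+1}x\leq f_nx,\qquad f_nf_nx\leq f_nx,\qquad f_mx\wedge f_ny\leq f_m(x\wedge f_ny)\quad\text{for }m>n. \]
A \emph{scale} is a set $P\subseteq L$ containing $\top$, any two distinct elements of which can be named $p,q$ so that $p\leq q$ and $p\leq f_nq$ for all $n$.
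\end{definition}

For $m>n$ we have $f_mf_ny\leq f_nf_ny\leq f_ny$, so the third inequality is an equality. By iteration,
\begin{equation}\label{eq pull}
f_m(x\wedge z)=f_mx\wedge z\qquad\text{if $m>n$ and $z$ is a finite meet of elements $f_ny$.}
\end{equation}

\begin{lemma}\label{lem trichotomy}
If $x$ and $y$ are generated from a scale $P$ by $\wedge$ and the operators $f_n$, then $x=y$, or $x\leq f_2y$, or $y\leq f_2x$.
\end{lemma}
\begin{proof}
We regard $x,y$ as terms over $P$, with $=$ and $\leq$ referring to their values. We prove, for all $n\geq2$ simultaneously, that if all operators in $x$ and $y$ have index at least $n$, then
\[ x=y\quad\text{or}\quad x\leq f_ny\quad\text{or}\quad y\leq f_nx. \]
The proof is by induction on the total number of occurrences of operators. If there are none, then $x,y\in P$, since $P$ is a chain, and the claim holds by definition. Otherwise we may assume that $f_n$ occurs, since the claim for a larger $n$ implies the claim for a smaller one.

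Let $f_nx_1,\dots,f_nx_k$ (with $k\geq0$) be the outermost subterms of $x$ that begin with $f_n$, and let $x'$ result from replacing them by $\top$. Define $y_1,\dots,y_l$ and $y'$ likewise. By (\ref{eq pull}),
\[ x=x'\wedge f_nx_1\wedge\dots\wedge f_nx_k,\qquad y=y'\wedge f_ny_1\wedge\dots\wedge f_ny_l. \]
Apply the induction hypothesis to each pair $x_s,y$. If $x_s=y$ or $x_s\leq f_ny$, then $x\leq f_nx_s\leq f_ny$ and we are done. So we may assume that $y\leq f_nx_s$ for all $s$, and symmetrically that $x\leq f_ny_t$ for all $t$. If $z$ is the meet of all the $f_nx_s$ and $f_ny_t$, we then have $x=x'\wedge z$ and $y=y'\wedge z$.

Now apply the induction hypothesis to $x',y'$ and $n+1$. If $x'=y'$, then $x=y$. If $x'\leq f_{n+1}y'$, then $x\leq f_{n+1}y'\wedge z=f_{n+1}y\leq f_ny$ by (\ref{eq pull}). The third case is symmetric.
\end{proof}

\subsection{Marked formulas}

\begin{definition}
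Formulas $A,B$ are \emph{comparable} if $A\prec B$, $B\prec A$ or $A\sim B$. The set $K(A)$ of \emph{components} of $A\in\W$ is defined by
\begin{gather*}
K(\top)=\emptyset,\qquad K(A\wedge B)=K(A)\cup K(B),\qquad K(\Diamond C)=K(\dn C)=\{C\},\\
K(\dm{i}{n}A)=K(A)\quad\text{for }n\geq2.
\end{gather*}
\end{definition}

\begin{lemma}\label{lem relative}
Let $A,B\in\W$, and suppose that the elements of $K=K(A)\cup K(B)$ are pairwise comparable. Put $\Gamma=\bigwedge_{C\in K}\Diamond C$. Then:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\Gamma\wedge A\dashv\vdash\Gamma\wedge B$, or $\Gamma\wedge A\vdash\dm{1}{2}B$, or $\Gamma\wedge B\vdash\dm{1}{2}A$;
\item $\Gamma\wedge A\vdash\dm{2}{2}B$, or $\Gamma\wedge\dn\Gamma\wedge B\vdash\dm{1}{2}A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{marked formula} is a pair $(i,X)$ with $i\in\{1,2\}$ and $X\in\W$. Define
\[ (i,X)\leq(j,Y)\iff i\geq j\ \text{ and }\ \Gamma\wedge X\vdash Y. \]
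Identifying pairs that are below each other, we obtain a semilattice with $\top=(1,\top)$ and $(i,X)\wedge(j,Y)=(\max(i,j),X\wedge Y)$. For $n\geq2$ let
\[ f_n(i,X)=(1,\dm{i}{n}X). \]
This operator is monotone, and hence well defined: if $(i,X)\leq(j,Y)$, then Lemma \ref{lem basic}(v) and Axiom 2 give $\Gamma\wedge\dm{i}{n}X\vdash\dm{i}{n}(\Gamma\wedge X)\vdash\dm{j}{n}Y$. The three laws of a reflection semilattice are Axioms 1, 6 and 12.

Put $\Omega=(2,\dn\Gamma)$ and
\[ P=\{\top,\Omega\}\cup\{(1,\dn C)\mid C\in K\}. \]
The elements of $K$ are pairwise comparable, and $C\prec\Gamma$ for all $C\in K$. So $P$ is a scale by Lemma \ref{lem basic}(iv).

We claim that $P$ generates $(1,X)$ whenever $K(X)\subseteq K$. This follows by induction on $X$. The cases of $\top$ and $\wedge$ are clear. For $C\in K$ we have $(1,\Diamond C)=\top$ and $(1,\dn C)\in P$. For $n\geq2$ we have
\[ (1,\dm{1}{n}Y)=f_n(1,Y),\qquad (1,\dm{2}{n}Y)=(1,\dm{2}{n}(\dn\Gamma\wedge Y))=f_n\bigl(\Omega\wedge(1,Y)\bigr), \]
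where we have used Lemma \ref{lem basic}(v).

Now (a) is Lemma \ref{lem trichotomy} for $(1,A)$ and $(1,B)$. For (b), apply that lemma to $x=(1,A)$ and $y=\Omega\wedge(1,B)=(2,\dn\Gamma\wedge B)$. Equality is impossible because the marks differ. If $x\leq f_2y$, then $\Gamma\wedge A\vdash\dm{2}{2}(\dn\Gamma\wedge B)\vdash\dm{2}{2}B$. If $y\leq f_2x$, then $\Gamma\wedge\dn\Gamma\wedge B\vdash\dm{1}{2}A$.
\end{proof}

\section{Linearity}\label{sec linearity}

In this section we remove the context $\Gamma$ from Lemma \ref{lem relative}(a). All formulas that we compare belong to $\W$.

A component $C$ of $A$ is shorter than $A$, and $C\preceq A$ by induction on $A$. It follows that $C\prec A$ if $A$ is a diamond, or a conjunction of diamonds. Without this restriction $C$ may be equivalent to $A$; for example, $\dn\dm{2}{2}\top\sim\dm{2}{2}\top$ by Axiom 15. The next lemma shows that passing to shortest representatives removes this obstacle.

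\begin{definition}
A formula $A\in\W$ is \emph{reduced} if no shorter formula $A'\in\W$ satisfies $A'\sim A$.
\end{definition}

\begin{lemma}\label{lem reduced}
Suppose that $B$ is reduced and that any two formulas shorter than $B$ are comparable. Then $C\prec B$ for every $C\in K(B)$.
\end{lemma}
\begin{proof}
We use induction on the length of $B$. Suppose that the conclusion fails. The components of $B$ are pairwise comparable, so there is a $\preceq$-greatest one $M$, and $M\not\prec B$. Choose a reduced $A\sim M$. Then $A$ is shorter than $B$, and
\[ A\preceq B,\qquad A\not\prec B. \]

Let $B'$ be the conjunction of those top conjuncts of $B$ that are diamonds. Every $C\in K(B')$ satisfies $C\prec B'\preceq B$. Hence $M\notin K(B')$, and so $\dn M$ is a top conjunct of $B$. By Lemma \ref{lem basic}(iv), $\dn M\vdash\dn A$, and $\dn A$ implies every top conjunct of $B$ of the form $\dn C$. Therefore
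\[ B\dashv\vdash\dn A\wedge B'. \]

Let $K=K(A)\cup K(B')$ and $\Gamma=\bigwedge_{C\in K}\Diamond C$. The elements of $K$ are shorter than $B$, so they are comparable with each other and with $A$. Each $C\in K$ satisfies $C\prec A$. For $C\in K(A)$ this is the induction hypothesis. For $C\in K(B')$ the alternative is $A\preceq C\prec B$, which is excluded. Thus $A\vdash\Gamma$. It follows that $B\vdash\Gamma$, since $A\preceq B$, and that $B\vdash\dn A\vdash\dn\Gamma$.

By Lemma \ref{lem relative}(b) for $A$ and $B'$, we now have $A\vdash\dm{2}{2}B'$ or $B\vdash\dm{1}{2}A$. In the first case Axiom 15 gives
\[ A\vdash A\wedge\dm{2}{2}B'\vdash\nabla(\dn A\wedge B')\vdash\nabla B, \]
so $A\sim B$, although $B$ is reduced. In the second case $A\prec B$. Both are contradictions.
\end{proof}

\begin{proposition}\label{prop linear}
Any two formulas of $\W$ are comparable.
\end{proposition}
\begin{proof}
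Suppose not. Choose an incomparable pair $A,B$ for which the greater of the two lengths is least, and subject to this, the sum of the lengths is least. Then any two formulas shorter than the longer of $A,B$ are comparable. Also, replacing one of $A,B$ by a shorter formula gives a comparable pair. Since comparability is invariant under $\sim$, both $A$ and $B$ are reduced, and Lemma \ref{lem reduced} applies to both.

Let $C\in K(A)$. Then $C\prec A$, and $C$ is comparable with $B$. As $B\preceq C$ would give $B\prec A$, we have $C\prec B$. Symmetrically, every component of $B$ is $\prec$-below both formulas. So $A$ and $B$ both prove the formula $\Gamma$ of Lemma \ref{lem relative}. The elements of $K(A)\cup K(B)$ are pairwise comparable, so part (a) of that lemma gives $A\dashv\vdash B$, $B\prec A$ or $A\prec B$. This is a contradiction.
\end{proof}

\section{Well-foundedness}\label{sec wf}

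In this section formulas may contain $\nabla$. Let $\Acc$ be the accessible part of $\prec$, that is, the least set of formulas that contains $A$ whenever it contains every $C\prec A$. We have to show that every formula is in $\Acc$.

A formula is in $\Acc$ if and only if all its $\prec$-predecessors are. If $B\preceq A$, then every predecessor of $B$ is a predecessor of $A$. Hence
\begin{equation}\label{eq down}
A\in\Acc\ \text{ and }\ B\preceq A\quad\Longrightarrow\quad B\in\Acc.
\end{equation}
In particular, $\Acc$ is closed under derivable consequence.

\subsection{Worlds}

By a \emph{diamond sequent} we mean an instance of Axiom 1, 2, 6, 11 or 12, or a sequent $\dm{i}{n}A\vdash\dm{i}{n}B$ such that $A\vdash B$ is derivable. It has one or two diamonds on the left and one on the right.

\begin{definition}
A \emph{world} is a set $w$ of diamonds such that:
\begin{enumerate}[label=(W\arabic*),noitemsep]
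\item $\Diamond A\in w$ if and only if $A\in\Acc$;
\item if $w$ contains the diamonds on the left of a diamond sequent, then it contains the one on the right.
\end{enumerate}
Truth is defined by recursion on formulas, for all worlds simultaneously:
\begin{itemize}[noitemsep]
\item $w\models\top$, and $w\models A\wedge B$ iff $w\models A$ and $w\models B$;
\item $w\models\dm{i}{n}A$ iff $\dm{i}{n}A\in w$;
\item $w\models\nabla A$ iff $A\in\Acc$ or $v\models A$ for some world $v$;
\item $w\models\dn A$ iff $w\models\nabla A$ and, for all $n$, the world $w$ contains $\dm{1}{n}\top$ and every $\dm{1}{n}\dn C$ with $C\in\Acc$ and $C\prec A$.
\end{itemize}
The truth of $\nabla A$ does not depend on the world, so we simply say that $\nabla A$ is true.
\end{definition}

\begin{lemma}[Soundness]\label{lem soundness}
If $A\vdash B$ is derivable, then $w\models A$ implies $w\models B$ for every world $w$.
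\end{lemma}
\begin{proof}
We use induction on the derivation. The two trivial axioms, the conjunction rules and Cut are immediate. Axioms 1, 2, 6, 11, 12 and Mod for diamonds hold by (W2). Axioms 3, 4, 5 and 13 hold by (W1) and the definition of truth. The remaining cases are as follows.
\begin{itemize}
\item \textbf{Axiom 7.} If $\nabla\nabla A$ is true, then $\nabla A$ is true or $\nabla A\in\Acc$. In the latter case $A\in\Acc$ by (\ref{eq down}), so again $\nabla A$ is true.
\item \textbf{Axiom 8.} If $\nabla\Diamond A$ is true, then $\Diamond A$ belongs to $\Acc$ or to some world. In both cases $A\in\Acc$, so $\Diamond A\in w$.
\item \textbf{Axiom 9.} If $\Diamond\nabla A\in w$, then $\nabla A\in\Acc$. So $A\in\Acc$ and $\Diamond A\in w$.
\item \textbf{Mod for $\nabla$.} Let the premise be $A\vdash B$. If $A\in\Acc$, then $B\in\Acc$. If $A$ holds in some world, then so does $B$, by the induction hypothesis.
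\item \textbf{Mod for $\dn$, and Axiom 10.} Both conclusions have the form $\dn X\vdash\dn Y$ with $Y\preceq X$. By the cases of Mod for $\nabla$ and of Axiom 7 respectively, $\nabla Y$ is true if $\nabla X$ is. Also $C\prec Y$ implies $C\prec X$. So $w\models\dn X$ implies $w\models\dn Y$.
\item \textbf{Axiom 14.} If $w\models\dn\Diamond A$, then $\nabla\Diamond A$ is true, so $A\in\Acc$ as for Axiom 8. Since $A\prec\Diamond A$, we get $\dm{1}{n}\dn A\in w$.
\item \textbf{Axiom 15.} Suppose that $w\models A$ and $\dm{2}{2}B\in w$. We must show that $\nabla(\dn A\wedge B)$ is true, which we do by constructing a world that satisfies $\dn A\wedge B$.

Let $C\in\Acc$. Then $\Diamond C\in w$, so $\dm{2}{2}(B\wedge\Diamond C)\in w$ by Axiom 12, and $\Diamond\Diamond C\in w$ by Mod and Axioms 2 and 1. Hence $\Diamond C\in\Acc$. Next consider a formula
\[ X=B\wedge\dn C_1\wedge\dots\wedge\dn C_k\qquad(k\geq0,\ \ C_1,\dots,C_k\in\Acc). \]
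Iterating Axiom 11 gives $\dm{2}{2}X\in w$. So $\Diamond X\in w$ and $X\in\Acc$. In particular $B\in\Acc$.

Let $v$ be the set of all diamonds derivable from some such $X$. Any two of the formulas $X$ follow from a third, so $v$ satisfies (W2). If $\Diamond C\in v$, then $C\prec X$ for some $X$, and so $C\in\Acc$. Conversely, if $C\in\Acc$, then $\Diamond C\in\Acc$, so $v$ contains all diamonds derivable from $\dn\Diamond C$. These include $\Diamond C$, by Axioms 5 and 8. Thus $v$ is a world. They also include every $\dm{1}{n}\dn C$ and $\dm{1}{n}\top$, by Lemma \ref{lem basic}(iv). As $\Acc$ is non-empty, it follows that
\[ v\models\dn E\quad\text{whenever $\nabla E$ is true.} \]
Since $w\models A$, this gives $v\models\dn A$. Finally, $v$ satisfies each top conjunct of $B$. Those that are diamonds belong to $v$. For those of the form $\nabla E$ or $\dn E$ we have $E\preceq B$, so $E\in\Acc$ and $\nabla E$ is true. Hence $v\models\dn A\wedge B$.\qedhere
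\end{itemize}
\end{proof}

\begin{corollary}\label{cor accessible}
Every formula that holds in some world belongs to $\Acc$.
\end{corollary}
\begin{proof}
If $w\models A$ and $C\prec A$, then $\Diamond C\in w$ by soundness, so $C\in\Acc$ by (W1).
\end{proof}

\subsection{A world satisfying all formulas}

\begin{lemma}\label{lem world}
There is a world in which every formula holds.
\end{lemma}
\begin{proof}
We define a set $u$ of diamonds by recursion on the rank $n$. An \emph{$(i,n)$-test} is a finite conjunction of members of $u$ of rank less than $n$ and, if $i=2$, of formulas $\dn C$ with $C\in\Acc$. Put
\[ \dm{i}{n}A\in u\iff A\wedge E\in\Acc\ \text{ for every $(i,n)$-test }E. \]

We first check that $u$ is a world. The only $(1,1)$-test is $\top$, which gives (W1). For (W2) we consider each kind of diamond sequent.
\begin{itemize}
\item Mod holds by (\ref{eq down}). Axioms 1 and 2 hold because lowering $n$ or $i$ can only decrease the set of tests.
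\item For Axiom 12, if $\dm{j}{m}B\in u$ with $m<n$ and $E$ is an $(i,n)$-test, then so is $\dm{j}{m}B\wedge E$. For Axiom 11, if $\Diamond B\in u$ and $E$ is a $(2,n)$-test, then so is $\dn B\wedge E$.
\item For Axiom 6, let $\dm{i}{n}\dm{j}{n}A\in u$ and let $E$ be a $(j,n)$-test. Form $E'$ by replacing each top conjunct $\dn C$ of $E$ by $\Diamond C$. Such conjuncts occur only if $j=2$, and then $n\geq2$. So $E'$ is an $(i,n)$-test, and $\dm{j}{n}A\wedge E'\in\Acc$. By Axioms 11 and 12,
\[ \dm{j}{n}A\wedge E'\vdash\dm{j}{n}(A\wedge E)\vdash\Diamond(A\wedge E). \]
Hence $A\wedge E\in\Acc$. Thus $\dm{j}{n}A\in u$.
\end{itemize}

Corollary \ref{cor accessible} now applies to $u$, and yields:
\begin{equation}\label{eq reflect}
\text{if $A$ and all $(i,n)$-tests hold in $u$, then }\dm{i}{n}A\in u.
\end{equation}
All $(1,n)$-tests hold in $u$ by definition. Next we show that $u\models\dn C$ for every $C\in\Acc$, by induction along $\prec$ on $\Acc$. The formula $\nabla C$ is true. The formula $\top$ holds in $u$, and by the induction hypothesis so does $\dn C'$ for each $C'\prec C$. By (\ref{eq reflect}), $u$ contains all $\dm{1}{n}\top$ and all $\dm{1}{n}\dn C'$ with $C'\prec C$, as required. Consequently all $(2,n)$-tests hold in $u$ as well.

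Now suppose that $u\models A$. Then $u\models\dm{i}{n}A$ by (\ref{eq reflect}). Also $A\in\Acc$ by Corollary \ref{cor accessible}, so $u\models\nabla A$ and $u\models\dn A$. The formulas that hold in $u$ therefore include $\top$ and are closed under all the connectives.
\end{proof}

\begin{theorem}[Theorem \ref{thm main}]
The relation $<^1_1$ is well-founded on all closed formulas. On $\W$ it is the strict part of the linear pre-order $\leq^1_1$, and it well-orders $\W/{\equiv^1_1}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem world} and Corollary \ref{cor accessible}, every closed formula is in $\Acc$. So $\prec$ is well-founded, and in particular irreflexive. The relation $\leq^1_1$ is the union of $\prec$ and $\sim$. It is a pre-order by Lemma \ref{lem basic}(i) and (ii), and it is linear on $\W$ by Proposition \ref{prop linear}. If $A\prec B$, then $B\leq^1_1A$ would give $A\prec A$. Hence $\prec$ is the strict part of $\leq^1_1$, and it induces a well-founded strict linear order on the quotient.
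\end{proof}

\section{Conclusion and Future Work}

The well-ordering of $\W$ follows from the modal axioms by two short arguments, neither of which refers to theories of arithmetic. We have not reproved the other results of \cite{PL}, namely Kripke completeness, the reduction properties, and the identification of the order type with the Bachmann--Howard ordinal.

The proof does suggest a direct route to the last of these. The semilattice of Lemma \ref{lem relative} resembles a system of Cantor normal forms in $\Omega$ with coefficients from $K$, and Lemma \ref{lem reduced} resembles the requirement that a collapsed term exceed its coefficients. It would be interesting to turn this analogy into an explicit isomorphism with a standard notation system.

\section*{Use of AI}

The proofs and the text of this paper were produced by an AI system. They have not been checked in a proof assistant.

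\end{document}
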